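\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\imm}{\mathrm{imm}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\numP}{\mathrm{\#P}}
\newcommand{\ModP}{\mathrm{Mod}_p\mathrm{P}}

\title{Settling the Hardness of Immanants\\ Modulo Integers and on Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Immanants interpolate between the determinant and the permanent, with one immanant for each partition $\lambda$. Curticapean classified the complexity of computing them exactly, and asked for the classification modulo a prime and on planar bipartite graphs. We answer both questions. Let $b(\lambda)$ be the number of boxes of $\lambda$ outside its first column, and let $m(\lambda)$ be the smaller of the numbers of boxes outside the first column and outside the first row.
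\begin{itemize}
\item {[Hardness]} For every 3-CNF formula $\varphi$ and every $\lambda$ with $m(\lambda)\ge\poly(|\varphi|)$, we construct a 0/1 matrix with at most two ones in each row and column whose $\lambda$-immanant is, up to a known sign, the number of satisfying assignments of $\varphi$.
\item {[Dichotomy]} Modulo a power of two, and on planar graphs, the complexity is governed by $m(\lambda)$. For general matrices modulo any other integer it is governed by $b(\lambda)$. The problem is in polynomial time if the parameter is bounded, is as hard as parameterized clique counting if it tends to infinity, and is as hard as counting satisfying assignments if it grows polynomially.
\end{itemize}
The main reduction adapts the idea of Chien, Harsha, Sinclair and Srinivasan that noncommutative weights of constant size make the determinant hard. We show that at most three long cycles of a permutation can store such a weight.
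\end{abstract}

\section{Introduction}

Given a partition $\lambda$ of $n$ and an $n\times n$ matrix $X$, the \emph{$\lambda$-immanant} of $X$ is
\[
\imm_\lambda(X)=\sum_{\sigma\in S_n}\chi^\lambda(\sigma)\prod_{i=1}^n X_{i,\sigma(i)},
\]
where $\chi^\lambda$ is the irreducible character of $S_n$ indexed by $\lambda$. A diagram with one column gives the determinant, which is easy to compute. A diagram with one row gives the permanent, which Valiant~\cite{Val79a} proved $\numP$-hard. The other diagrams let us ask at what point between these two the hardness begins.

Hartmann~\cite{Har85} showed that $\imm_\lambda$ is easy when the number $b(\lambda)$ of boxes outside the first column is bounded. Hardness results followed for hooks and rectangles~\cite{Bur00}, for diagrams with a large gap between consecutive rows~\cite{BB03}, and for diagrams with few columns~\cite{MM13,dRA13}; see~\cite{DWG26} for recent work on particular families. Curticapean~\cite{Cur21} obtained the full classification over the integers. If $b(\lambda)$ grows, there is no polynomial-time algorithm unless $\mathrm{FPT}=\#\mathrm{W}[1]$, and if it grows polynomially, the problem is $\numP$-hard.

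There are two classical settings in which the permanent itself is easy: modulo a power of two~\cite{Val79a}, and when the bipartite graph of the matrix is planar~\cite{Kas67}. Curticapean's reduction starts from counting matchings, and uses non-unit weights and interpolation. It does not cover these settings, or arithmetic modulo odd primes. He observed that diagrams within boundedly many boxes of a row or a column are easy modulo~$2$, and closed his paper with the following questions.

\begin{quote}\em
Are any other immanants easy modulo $2$? Which are easy modulo an odd prime? And which remain hard on planar bipartite graphs?
\end{quote}

\subsection{Our results}

Write $\lambda'$ for the conjugate partition, and put $m(\lambda)=\min\{b(\lambda),b(\lambda')\}$. Our first result is a reduction that preserves the number of solutions up to sign, and so works for all moduli at once.

\begin{theorem}[stated informally\footnote{See Theorem~\ref{thm:main} for the precise version.}]
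If $m(\lambda)$ is polynomially large in the size of a formula $\varphi$, then the number of satisfying assignments of $\varphi$ equals $\pm\imm_\lambda(X)$ for an efficiently computable 0/1 matrix $X$ with at most two ones in each row and column.
\end{theorem}

The bipartite graph of such a matrix is a disjoint union of paths and cycles, so it is planar. It also follows that deciding whether such an immanant is zero is NP-hard.

The idea comes from the noncommutative determinant. Arvind and Srinivasan~\cite{AS18} proved that the determinant is hard when its entries are matrices of linear dimension. Chien, Harsha, Sinclair and Srinivasan~\cite{CHSS11} reduced the dimension to two. In their proof the formula is stored in the graph, and one noncommutative algebra of constant size serves all the gadgets in turn. Bl\"aser~\cite{Bla15} extended their classification of algebras, and Gentry~\cite{Gen14} gave a short proof of hardness from Barrington's theorem~\cite{Bar89}. We use the idea in Gentry's form.

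An immanant has commuting entries, so the noncommutative algebra has to be found elsewhere. We find it in the permutation $\sigma$. We force every cycle cover to contain five long parallel strands, and let all the gadgets act on these same strands. The strands accumulate an ordered product in $S_5$, and the character reads that product when they close up into cycles. Only two cycle types ever occur, so we need only two values of $\chi^\lambda$. We arrange for these to be $\pm1$ and $0$.

Diagrams close to a row or a column have no room for several long cycles. A second reduction handles them and completes the classification.

\begin{theorem}[stated informally\footnote{See Theorem~\ref{thm:dichotomy} for the precise version.}]
The complexity of a sequence of immanants is governed by the following parameter.
\begin{center}
\begin{tabular}{l|ccc}
 & exactly & modulo $2^t$ & modulo any other $q\ge2$\\ \hline
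all matrices & $b(\lambda)$ & $m(\lambda)$ & $b(\lambda)$\\
planar matrices & $m(\lambda)$ & $m(\lambda)$ & $m(\lambda)$
\end{tabular}
\end{center}
If the parameter is bounded, the problem is in polynomial time. If it tends to infinity, a polynomial-time algorithm would make counting $k$-cliques fixed-parameter tractable. If it grows polynomially, the problem is $\numP$-hard. In the modular settings the last two statements refer to counting modulo a prime. All lower bounds hold for 0/1 matrices.
\end{theorem}

For integer matrices, the upper left entry is Curticapean's theorem, of which we obtain a new proof. To our knowledge the lower bounds in the other five entries are new. The algorithms are standard. We also obtain VNP-hardness under projections in every characteristic (Corollary~\ref{cor:vnp}).

\paragraph{Organization of the paper:} Section~\ref{sec:prelim} fixes notation and computes the character values we need. Section~\ref{sec:lower} contains the main reduction, and Section~\ref{sec:upper} the algorithms. Section~\ref{sec:general} treats the remaining diagrams and proves the dichotomy. Section~\ref{sec:disc} lists some open questions.

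\section{Preliminaries}\label{sec:prelim}

We view an $n\times n$ matrix $X$ in two ways. Its \emph{digraph} has vertex set $[n]$ and an arc $i\to j$ whenever $X_{ij}\ne0$. Its \emph{bipartite graph} joins row $i$ to column $j$ under the same condition. We call $X$ \emph{planar} if its bipartite graph is planar. The permutations that contribute to $\imm_\lambda(X)$ are the cycle covers of the digraph, or equivalently the perfect matchings of the bipartite graph. The \emph{type} of a cycle cover is the multiset of its cycle lengths. We write $\#\varphi$ for the number of satisfying assignments of a formula $\varphi$, and $|\varphi|\ge2$ for the length of its encoding.

We write $\chi^\lambda(\mu)$ for the value of $\chi^\lambda$ on permutations of type $\mu$. We use two standard facts~\cite{Mac95}. The first is $\chi^{\lambda'}=\sgn\cdot\chi^\lambda$. The second is the Murnaghan--Nakayama rule
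\begin{equation}\label{eq:mn}
\chi^\lambda(a,\mu)=\sum_{c}(-1)^{\mathrm{leg}(c)}\chi^{\lambda\setminus c}(\mu).
\end{equation}
Here $c$ ranges over the boxes of hook length $a$, $\mathrm{leg}(c)$ is the number of boxes below $c$, and $\lambda\setminus c$ is obtained by removing the rim hook of $c$. As in earlier work on immanants, we use \eqref{eq:mn} to dispose of unwanted parts of $\lambda$ by adding isolated cycles to the digraph.

Let $h_1>\dots>h_d$ be the hook lengths of the diagonal boxes of $\lambda$, with $h_2=0$ if $d=1$. Let $\lambda^\circ$ be $\lambda$ with its first row and first column deleted, and let $s=|\lambda^\circ|=h_2+\dots+h_d$. The largest hook of $\lambda^\circ$ has length $h_2$, so
\begin{equation}\label{eq:sizes}
s\le h_2^2,\qquad \lambda_2,\lambda'_2\le h_2+1,\qquad b(\lambda)=\lambda_1-1+s,\qquad b(\lambda')=\lambda'_1-1+s.
\end{equation}

\begin{lemma}\label{lem:principal}
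We have $\chi^\lambda(h_1,\mu)=(-1)^{\lambda_1'-1}\chi^{\lambda^\circ}(\mu)$. In particular $\chi^\lambda(h_1,\dots,h_d)=\pm1$, with a sign that is easy to compute. If $\mu$ has a part larger than $h_1$, then $\chi^\lambda(\mu)=0$.
\end{lemma}
\begin{proof}
The corner box has hook length $h_1$, and every other box has a smaller one. Removing the rim hook of the corner leaves $\lambda^\circ$. Now apply \eqref{eq:mn} and induction.
\end{proof}

\begin{lemma}\label{lem:zero}
Suppose that $a>h_2$ and $m(\lambda)\ge2a^2$. Then $h_1>4a$, and
\[
\chi^\lambda(a,h_1-a,h_2,\dots,h_d)=\chi^\lambda(a,a,h_1-2a,h_2,\dots,h_d)=0 .
\]
\end{lemma}
\begin{proof}
Since $m(\lambda)>0$, both $\lambda_2$ and $\lambda_2'$ are positive. By \eqref{eq:sizes},
\[
\lambda_1-\lambda_2\ge m(\lambda)-(a-1)^2+1-a\ge 2a,
\]
and likewise $\lambda_1'-\lambda_2'\ge2a$. Hence $h_1=\lambda_1+\lambda'_1-1>4a$.

Let $\lambda[x,y]$ be $\lambda$ with its first row shortened by $x$ and its first column shortened by $y$. We first find the boxes of hook length $a$ in $\lambda$.
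\begin{itemize}
\item Boxes outside the first row and column have hook length at most $h_2<a$.
\item The boxes $(1,j)$ with $j\le\lambda_2$ have hook length greater than $\lambda_1-\lambda_2\ge a$.
\item The boxes $(1,j)$ with $j>\lambda_2$ have hook lengths $1,\dots,\lambda_1-\lambda_2$, once each.
\end{itemize}
The first column is symmetric. So there are exactly two such boxes. One has leg $0$ and leaves $\lambda[a,0]$, and the other has leg $a-1$ and leaves $\lambda[0,a]$. This argument needs only $\lambda_1-\lambda_2\ge a$ and $\lambda_1'-\lambda_2'\ge a$, so it applies again to both of these diagrams.

By Lemma~\ref{lem:principal}, $\chi^{\lambda[x,y]}(h_1-x-y,h_2,\dots,h_d)=(-1)^y\epsilon$, where $\epsilon=\chi^\lambda(h_1,\dots,h_d)$. The two values in the statement are therefore
\[
\epsilon\bigl(1+(-1)^{a-1}(-1)^a\bigr)=0
\qquad\text{and}\qquad
\epsilon\bigl(1+2(-1)^{a-1}(-1)^a+1\bigr)=0.\qedhere
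\]
\end{proof}

\section{The lower bound for diagrams far from a row and a column}\label{sec:lower}

We first recall the noncommutative sum that we will simulate, and then build the digraph.

\subsection{Barrington's programs}

A \emph{program} in the variables $x_1,\dots,x_v$ is a sequence of $T$ instructions $(\xi;r,r')$, where $\xi$ is a literal and $r,r'\in[5]$ are distinct. On input $x\in\{0,1\}^v$, we go through the instructions in order and apply the transposition $(r\ r')$ whenever $\xi$ is true. Let $\pi(x)\in S_5$ be the resulting permutation.

\begin{lemma}[Barrington~\cite{Bar89}]\label{lem:barrington}
Given a 3-CNF formula $\varphi$ and permutations $\alpha,\beta\in S_5$ of the same sign, one can construct in polynomial time a program in which every variable occurs, such that $\pi(x)=\alpha$ if $x$ satisfies $\varphi$ and $\pi(x)=\beta$ otherwise.
\end{lemma}
\begin{proof}
Barrington's theorem takes a formula of depth $D$ and a 5-cycle $\gamma$. It gives a sequence of at most $4^D$ steps, each applying one of two permutations according to the value of one variable, whose product is $\gamma$ on satisfying assignments and the identity otherwise. A 3-CNF formula can be written with logarithmic depth. Each step can be replaced by at most eight instructions, four for each literal of its variable.

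The 5-cycles generate $A_5$. So a constant number of such programs, followed by the constant permutation $\beta$, produce $\alpha$ and $\beta$ as required. Finally, for each variable append two identical instructions that read it. These cancel each other.
\end{proof}

In the group algebra $\Z[S_5]$ we now have $\sum_x\pi(x)=\#\varphi\cdot\alpha+(2^v-\#\varphi)\cdot\beta$. Gentry~\cite{Gen14} expresses such a sum as a noncommutative determinant, using one alternating cycle for each variable. There the row order of the determinant supplies the order of the multiplication.

\subsection{Our construction}

We now prove the following.

\begin{theorem}\label{thm:main}
There are a constant $c$ and a polynomial-time algorithm with the following property. Given a 3-CNF formula $\varphi$ and a partition $\lambda$ with $m(\lambda)\ge|\varphi|^c$, it outputs a sign $\epsilon$ and a 0/1 matrix $X$ with at most two ones in each row and column, such that $\imm_\lambda(X)=\epsilon\cdot\#\varphi$.
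\end{theorem}

The obvious attempt is to draw five parallel tracks and to let two of them cross optionally at each instruction. The crossings are then chosen independently, although many of them should depend on the same variable. Tying them together with Valiant's gadgets creates additional cycles, on which we have no control over $\chi^\lambda$. Instead we let each crossing be decided by which of two paths covers a shared vertex.

For $\pi\in S_5$ and $\ell=(\ell_1,\dots,\ell_5)$, let $\ell(\pi)$ be the multiset with one part $\sum_{r\in C}\ell_r$ for each cycle $C$ of $\pi$, including the fixed points.

\begin{lemma}\label{lem:register}
Consider a program with $T$ instructions in which each of the $v$ variables occurs, and let $\ell_1,\dots,\ell_5\ge5T+2$ be integers. One can construct a digraph on $\ell_1+\dots+\ell_5$ vertices, with all indegrees and outdegrees at most two, whose cycle covers are in bijection with the assignments $x\in\{0,1\}^v$. The cover corresponding to $x$ has type $\ell(\pi(x))$.
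\end{lemma}

\begin{proof}
The digraph has three parts. Below, each $\bullet$ denotes a new vertex with no other arcs.

\emph{Tracks.} Take vertices $w_{t,r}$ for $0\le t\le T$ and $r\in[5]$. If instruction $t$ is $(\xi;r,r')$, add vertices $u_t,u_t',z_t,\bar z_t$ and the arcs
\[
\begin{array}{lll}
w_{t-1,r}\to u_t, & w_{t-1,r}\to\bar z_t\to u_t, & w_{t-1,r'}\to\bullet\to u'_t,\\[3pt]
u_t\to z_t\to w_{t,r}, & u_t\to w_{t,r'}, & u_t'\to w_{t,r},\qquad u_t'\to w_{t,r'}.
\end{array}
\]
For each of the three other tracks $r''$, add a path $w_{t-1,r''}\to\bullet\to\bullet\to w_{t,r''}$. We call $z_t$ and $\bar z_t$ \emph{shared} vertices, and label them with the literals $\xi$ and $\neg\xi$ respectively.

\emph{Control line.} Take vertices $c_0,\dots,c_v$. For each variable $x_i$, add two paths from $c_{i-1}$ to $c_i$. One passes through all the shared vertices labelled $x_i$, and the other through all those labelled $\neg x_i$, in any order. The arcs of these paths are the \emph{control arcs}.

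\emph{Return paths.} For $r\ne1$, add a path from $w_{T,r}$ to $w_{0,r}$ with $\ell_r-(3T+1)$ new interior vertices. For $r=1$, add a path from $w_{T,1}$ to $c_0$ with $\ell_1-(3T+1)-(T+v+1)$ new interior vertices, and add the arc $c_v\to w_{0,1}$. These numbers are nonnegative because $v\le T$.

All indegrees and outdegrees are at most two. Fix a cycle cover and an instruction $t$. There are two possibilities at each shared vertex.
\begin{enumerate}
\item[(1)] Suppose $\bar z_t$ is entered by a control arc. Then $w_{t-1,r}$ must use its arc to $u_t$. So $\bar z_t$ cannot go to $u_t$, and it leaves by a control arc.
\item[(2)] Suppose $\bar z_t$ is entered from $w_{t-1,r}$. Then $u_t$ can only be entered from $\bar z_t$.
\item[(3)] Suppose $z_t$ is entered by a control arc. Then $u_t$ must go to $w_{t,r'}$, and hence $u_t'$ must go to $w_{t,r}$. So $z_t$ leaves by a control arc.
\item[(4)] Suppose $z_t$ is entered from $u_t$. Then $w_{t,r'}$ can only be entered from $u'_t$, and hence $w_{t,r}$ is entered from $z_t$.
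\end{enumerate}
Thus a shared vertex is entered by a control arc if and only if it is left by one. Each control path is therefore used entirely or not at all. Since $c_{i-1}$ uses one outgoing arc, exactly one of the two paths for $x_i$ is used. Declare the literal of that path to be true. This defines an assignment $x$, and (1)--(4) determine the rest of the cover. Conversely, the same rules turn every assignment into a cycle cover.

It remains to find the type. If $\xi$ is true, cases (2) and (3) hold, and the cover contains
\[
w_{t-1,r}\to\bar z_t\to u_t\to w_{t,r'}\qquad\text{and}\qquad w_{t-1,r'}\to\bullet\to u'_t\to w_{t,r}.
\]
If $\xi$ is false, cases (1) and (4) hold, and it contains
\[
w_{t-1,r}\to u_t\to z_t\to w_{t,r}\qquad\text{and}\qquad w_{t-1,r'}\to\bullet\to u'_t\to w_{t,r'}.
\]
So the two tracks are exchanged exactly when $\xi$ is true, and every strand gains three vertices in either case. The strand starting at $w_{0,r}$ therefore has $3T+1$ vertices and ends at $w_{T,\pi(x)(r)}$.

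The control line covers one shared vertex for each instruction, so it covers $T+v+1$ vertices in all. Consequently strand $r$, together with the return path that precedes it and the control line if $r=1$, has exactly $\ell_r$ vertices. These five segments contain every vertex, and segment $r$ is followed by segment $\pi(x)(r)$. The type is $\ell(\pi(x))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T=\poly(|\varphi|)$ bound the length of the program of Lemma~\ref{lem:barrington} for all $\alpha$ and $\beta$, and put $L=5T+2$. Choose $c$ so that $|\varphi|^c\ge18L^2$. We choose $\alpha$, $\beta$, $\ell$ and a multiset $\mu$ according to the size of $h_2$.

\emph{Case 1: $h_2\ge3L$.} Take the odd permutations $\alpha=(1\,2\,3)(4\,5)$ and $\beta=(1\,2\,3\,4)$, and put
\[
\ell=(L,\ L,\ h_1-2L,\ L,\ h_2-L),\qquad \mu=(h_3,\dots,h_d).
\]
Then $\ell(\alpha)=(h_1,h_2)$ and $\ell(\beta)=(h_1+L,h_2-L)$. By Lemma~\ref{lem:principal}, $\chi^\lambda(\ell(\beta),\mu)=0$.

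\emph{Case 2: $h_2<3L$.} Put $a=3L$, so that Lemma~\ref{lem:zero} applies. Take the even permutations $\alpha=(1\,2\,3\,4\,5)$ and $\beta=(3\,4\,5)$, and put
\[
\ell=(a,\ a,\ L,\ L,\ h_1-2a-2L),\qquad \mu=(h_2,\dots,h_d).
\]
Then $\ell(\alpha)=(h_1)$ and $\ell(\beta)=(a,a,h_1-2a)$. By Lemma~\ref{lem:zero}, $\chi^\lambda(\ell(\beta),\mu)=0$.

In both cases every $\ell_r$ is at least $L$, and $\chi^\lambda(\ell(\alpha),\mu)=\chi^\lambda(h_1,\dots,h_d)$ is a sign $\epsilon$. Apply Lemmas~\ref{lem:barrington} and~\ref{lem:register}, add one isolated cycle for each part of $\mu$, and let $X$ be the adjacency matrix. It has order $h_1+\dots+h_d=|\lambda|$. Each satisfying assignment contributes $\epsilon$ to $\imm_\lambda(X)$, and every other assignment contributes $0$.
\end{proof}

\section{Computing the immanant near a row or a column}\label{sec:upper}

The results of this section are essentially known~\cite{Har85,Cur21}. We include the proofs because the next section uses the first lemma.

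\begin{lemma}\label{lem:short}
Let $\nu$ be $\lambda$ with its first row deleted, and let $B=|\nu|=b(\lambda')$. There is an integer-valued function $\psi$ of cycle types, depending only on $\nu$, such that
\[
\chi^\lambda(\sigma)=\sum_{|S|\le B,\ \sigma(S)=S}\psi(\sigma|_S).
\]
In particular, $\chi^\lambda(\sigma)$ does not change when cycles of length greater than $B$ are merged.
\end{lemma}
\begin{proof}
Expand the Jacobi--Trudi determinant for the Schur function $s_\lambda$ along its first row~\cite{Mac95}. This gives $s_\lambda=\sum_{j\ge0}(-1)^js_{(\lambda_1+j)}\,s_{\nu/(1^j)}$. The $j$th product corresponds to a character induced from $S_{\lambda_1+j}\times S_{B-j}$ and trivial on the first factor. Its value at $\sigma$ is the sum of $\chi^{\nu/(1^j)}(\sigma|_S)$ over the $\sigma$-invariant sets $S$ of size $B-j$. Take $\psi=(-1)^j\chi^{\nu/(1^j)}$ on permutations of $B-j$ points.
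\end{proof}

\begin{theorem}\label{thm:easy}
For bounded $b(\lambda)$, the immanant of an integer matrix can be computed in polynomial time. For bounded $m(\lambda)$, it can be computed in polynomial time for planar matrices, and for all matrices modulo any fixed power of two.
\end{theorem}
\begin{proof}
Let $\bar S$ be the complement of $S$. Lemma~\ref{lem:short} gives
\[
\imm_\lambda(X)=\sum_{|S|\le b(\lambda')}\Bigl(\sum_{\tau\in\mathrm{Sym}(S)}\psi(\tau)\prod_{i\in S}X_{i,\tau(i)}\Bigr)\per(X_{\bar S,\bar S}).
\]
If $b(\lambda')$ is bounded, there are polynomially many terms. Their permanents can be computed in polynomial time if $X$ is planar~\cite{Kas67}, and modulo a fixed power of two in general~\cite{Val79a}. If $b(\lambda)$ is bounded, apply the lemma to $\lambda'$ and multiply by $\sgn(\sigma)$. This gives the same kind of formula with determinants in place of permanents.
\end{proof}

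\section{Immanants of general diagrams}\label{sec:general}

We now turn to diagrams for which $m(\lambda)$ is too small for Theorem~\ref{thm:main}. By Lemma~\ref{lem:short}, their characters do not see the lengths of long cycles. We use one operation to make cycles long.

To \emph{stretch} an arc $x\to y$ by $j\ge1$, replace it by a path $x\to p_1\to\dots\to p_j\to y$ through new vertices, and add the \emph{back arc} $p_j\to p_1$. A cycle cover of the new digraph either uses the whole path, or uses neither of its end arcs and contains the cycle $p_1\to\dots\to p_j\to p_1$. So the covers of the old and new digraphs are in bijection. If the old cover used the arc, its cycle becomes longer by $j$. Otherwise the cover gains one cycle of length $j$. In the bipartite graph, one edge is subdivided twice and some isolated edges are added, so planarity is preserved.

\begin{lemma}\label{lem:per}
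Let $Y$ be an $r\times r$ matrix, and suppose that $|\lambda|\ge4r^2(b(\lambda')+1)$. One can construct in polynomial time a sign $\epsilon$ and a matrix $X$, whose entries are $0$, $1$ or entries of $Y$, with $\imm_\lambda(X)=\epsilon\cdot\per(Y)$.
\end{lemma}
\begin{proof}
Put $B=b(\lambda')$. Stretch every arc of $Y$ by $B+1$, keeping its weight on the first arc of the new path. Add isolated cycles of lengths $h_2,\dots,h_d$, whose total is $s\le B$. So far we have used at most $r+r^2(B+1)+B$ vertices. Put the remaining vertices, of which there are more than $B$, on one isolated cycle.

Apart from the cycles of lengths $h_2,\dots,h_d$, every cycle of every cover is longer than $B$. By Lemma~\ref{lem:short}, every cover has the character value $\chi^\lambda(h_1,\dots,h_d)=\pm1$.
\end{proof}

\subsection{The parameterized lower bound}

Let $G$ be a graph whose vertices are partitioned into classes $V_1,\dots,V_k$, where $k\ge2$. Let $|G|$ be its number of vertices, and let $\kappa(G)$ be the number of cliques with one vertex in each class. Computing $\kappa(G)$, with parameter $k$, is the standard $\#\mathrm W[1]$-complete problem.\footnote{For a prime $p$, a fixed-parameter algorithm for $\kappa(G)\bmod p$ would give a randomized one for detecting cliques. Delete each vertex with probability $1/2$. If $G$ has a clique, the new count is a nonzero multilinear polynomial of degree $k$ in the indicators of the surviving vertices, so it is nonzero modulo $p$ with probability at least $2^{-k}$.}

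\begin{theorem}\label{thm:clique}
There are a constant $c$ and a polynomial-time algorithm with the following property. Given $G$ and a partition $\lambda$ with $m(\lambda)\ge8k^4$ and $|\lambda|\ge|G|^c$, it outputs a planar 0/1 matrix $X$, a sign $\epsilon$ and an integer $A$, such that $\kappa(G)=\epsilon\cdot\imm_\lambda(X)+A$.
\end{theorem}

The proof uses a digraph whose arcs are marked \emph{short} or \emph{long}. Put $K=k(k-1)$. We may assume that every vertex of $G$ has a neighbor in each other class, by repeatedly deleting vertices that do not. If a class becomes empty, then $\kappa(G)=0$ and we output the zero matrix.

\begin{lemma}\label{lem:tour}
One can construct in polynomial time a digraph with a planar bipartite graph, with its arcs marked short or long, and with the following properties.
\begin{enumerate}
\item[(a)] All cycle covers have the same sign, and their number $N_0$ can be computed in polynomial time.
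\item[(b)] Every cycle cover uses exactly $2K$ short arcs. There is a set $F$ of short arcs of which every cover uses exactly one.
\item[(c)] Exactly $\kappa(G)$ covers contain a cycle made only of short arcs. In each of them, this cycle consists of all $2K$ short arcs of the cover.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(i_t)_{t\in\Z_K}$ be a closed walk on $[k]$ that steps along each ordered pair of distinct elements once. The digraph has a \emph{named} vertex $[t,u]$ for each $t$ and each $u\in V_{i_t}$. It also has a named vertex $[t,u,v]$ for each edge $uv$ of $G$ with $u\in V_{i_t}$ and $v\in V_{i_{t+1}}$. The short arcs are
\[
[t,u]\to[t,u,v]\qquad\text{and}\qquad[t,u,v]\to[t+1,v].
\]
All other arcs are long. We describe them through the bipartite graph, which has a row and a column for each named vertex, and some further \emph{anonymous} rows and columns.

A \emph{piece} consists of a row (its left pole), a column (its right pole), and internally disjoint paths of three edges between the poles. For each $t$ and $u\in V_{i_t}$ we make two pieces.
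\begin{itemize}
\item The first has left pole row $[t,u]$ and an anonymous right pole. For each neighbor $v\in V_{i_{t+1}}$ of $u$, it has a path through column $[t,u,v]$ and then an anonymous row.
\item The second has an anonymous left pole and right pole column $[t,u]$. For each neighbor $w\in V_{i_{t-1}}$ of $u$, it has a path through an anonymous column and then row $[t-1,w,u]$.
\end{itemize}
Every named row and every named column lies in exactly one piece, and every path of a piece contains exactly one short edge.

For each $i\in[k]$, take an anonymous row $R_i$ and an anonymous column $C_i$. For each $u\in V_i$, join $R_i$ to $C_i$ by a \emph{chain}, as follows. Put the $2(k-1)$ pieces belonging to $u$ in any order, and join the right pole of each to the left pole of the next. Join $R_i$ to the first left pole through a new anonymous column. Join the last right pole to $C_i$ through a new anonymous row. The resulting graph has $k$ components. Each is series-parallel, and hence planar.

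In a perfect matching, $R_i$ is matched into the chain of one vertex $u_i\in V_i$. Along that chain the poles are forced, one after another, to be matched inside their pieces. So each of its pieces selects one path, and uses the two outer edges of that path and the middle edges of the others. Along every other chain the poles are matched outside their pieces, and all paths use their middle edges. Hence the perfect matchings correspond to the choices of $u_1,\dots,u_k$ and of one path in each piece of the chosen chains. Their number $N_0$ is a product of sums of products of degrees.

In particular a perfect matching exists, so there are equally many anonymous rows and columns. Pair them arbitrarily to form the remaining vertices of the digraph.

A cycle of the bipartite graph either lies in one piece and has length $6$, or consists of two paths from $R_i$ to $C_i$ of the same odd length. So every cycle has length $2$ modulo $4$. Switching a perfect matching along such a cycle composes the permutation with a cycle of odd length, which is even. This proves (a).

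For each $t$, a cover uses one short arc leaving $[t,u_{i_t}]$ and one entering it, and it uses no other short arcs. This proves (b), with $F$ the set of short arcs leaving the vertices $[0,u]$.

A cycle of short arcs passes through every value of $t$ in cyclic order. It must therefore visit every $[t,u_{i_t}]$ and use all $2K$ short arcs. This happens exactly when $u_{i_t}u_{i_{t+1}}$ is an edge for every $t$, and both adjacent pieces select the paths belonging to $[t,u_{i_t},u_{i_{t+1}}]$. So there is one such cover for each clique, which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Write $m=m(\lambda)$. Let $\varphi$ be a 3-CNF formula of size $\poly(|G|)$ with $\#\varphi=\kappa(G)$. If $m$ is large enough for Theorem~\ref{thm:main} to apply to $\varphi$, we are done. Otherwise $m\le\poly(|G|)$. Let $E\le\poly(|G|)$ be the number of arcs of the digraph in Lemma~\ref{lem:tour}. By choosing $c$ large we ensure that $|\lambda|\ge9Em$.

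Suppose first that $m=b(\lambda')$. If $h_2\ge2K$, put $a=h_2$ and $\mu=(h_3,\dots,h_d)$. If $h_2<2K$, put $a=2K$ and $\mu=(h_2,\dots,h_d)$. In both cases $a\le m$ and $|\mu|\le m$. Modify the digraph in three steps.
\begin{enumerate}
\item If $a>2K$, stretch every arc of $F$ by $a-2K$. Mark the back arcs long and the other new arcs short.
\item Stretch every long arc by $m+1$.
\item Add an isolated cycle for each part of $\mu$. Then add one more isolated cycle, to bring the number of vertices to $|\lambda|$.
\end{enumerate}
The digraph starts with at most $E$ vertices, and after step 2 it has at most $E+Em+2E(m+1)\le6Em$. So the last cycle is longer than $m$. Let $X$ be the adjacency matrix of the result. It is planar.

There are still $N_0$ covers. Each contains the cycles of $\mu$. Exactly $\kappa(G)$ of them, which we call \emph{good}, contain in addition one cycle of length $a$. Every other cycle of every cover is longer than $m$, and by Lemma~\ref{lem:short} we may merge these long cycles. Put $\epsilon_0=\chi^\lambda(h_1,\dots,h_d)=\pm1$.
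\begin{itemize}
\item If $h_2\ge2K$, a good cover has the character value $\epsilon_0$. Any other cover has the value $\chi^\lambda(h_1+h_2,\mu)=0$. Hence $\imm_\lambda(X)=\epsilon_0\kappa(G)$.
\item If $h_2<2K$, a good cover has the value $\chi^\lambda(a,h_1-a,\mu)$. This is $0$ by Lemma~\ref{lem:zero}, since $m\ge8k^4\ge2a^2$. Any other cover has the value $\epsilon_0$. Hence $\imm_\lambda(X)=\epsilon_0(N_0-\kappa(G))$.
\end{itemize}

Now suppose that $m=b(\lambda)$, and build $X$ for $\lambda'$ as above. By Lemma~\ref{lem:tour}(b), all covers leave the same number of arcs of $F$ unused, and they use the same number of long arcs, both before and after step 1. So each step adds the same number of cycles to every cover. By Lemma~\ref{lem:tour}(a), all covers of $X$ then have one common sign, which we can read from any one of them. Since $\chi^\lambda=\sgn\cdot\chi^{\lambda'}$, the number $\imm_\lambda(X)$ is that sign times $\imm_{\lambda'}(X)$.
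\end{proof}

\subsection{The dichotomy}

Fix a sequence of partitions $\lambda^{(N)}$ with $|\lambda^{(N)}|\ge N$, computable in time $\poly(N)$. Its immanant problem takes $N$ in unary and an integer matrix $X$ of order $|\lambda^{(N)}|$, and asks for $\imm_{\lambda^{(N)}}(X)$. We may ask for this value exactly or modulo a fixed $q\ge2$, and we may allow all matrices or only planar ones.

\begin{theorem}\label{thm:dichotomy}
Let $\delta=m$ if the inputs are planar or the modulus is a power of two, and let $\delta=b$ otherwise. In the modular settings, let $p$ be a prime dividing $q$, chosen odd if $\delta=b$.
\begin{enumerate}
\item[(a)] If $\delta(\lambda^{(N)})$ is bounded, the problem can be solved in polynomial time.
\item[(b)] Suppose that $\delta(\lambda^{(N)})\ge g(N)$ for a computable, nondecreasing and unbounded function $g$. If the problem can be solved in polynomial time, then computing $\kappa(G)$ (modulo $p$, in the modular settings) is fixed-parameter tractable.
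\item[(c)] Suppose that $\delta(\lambda^{(N)})=\Omega(N^\eta)$ for some $\eta>0$. Then the exact problem is $\numP$-hard, and the modular problem is $\ModP$-hard.
\end{enumerate}
Parts (b) and (c) hold even if the inputs are 0/1 matrices.
\end{theorem}

\begin{proof}
Part (a) is Theorem~\ref{thm:easy}. For the other parts we use Valiant's theorem~\cite{Val79a} that every $\numP$ function reduces in polynomial time to the permanent of 0/1 matrices. The same holds modulo any odd prime, since his reduction multiplies the count by a power of $4$.

For (c), take a formula $\varphi$, let $N$ be a sufficiently large polynomial in $|\varphi|$, and put $\lambda=\lambda^{(N)}$. Let $c$ be the constant of Theorem~\ref{thm:main}. Then $\delta(\lambda)\ge|\varphi|^c$. If $m(\lambda)\ge|\varphi|^c$, that theorem gives $\#\varphi$ from one planar instance. Otherwise $\delta=b$ and $b(\lambda')<|\varphi|^c$. Since $|\lambda|\ge N$, Lemma~\ref{lem:per} then lets us evaluate the permanents in Valiant's reduction for $\varphi$.

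For (b), take a graph $G$, let $N$ be a sufficiently large power of $|G|$, and put $\lambda=\lambda^{(N)}$. If $g(N)<8k^4$, then $|G|$ is bounded by a computable function of $k$, and we compute $\kappa(G)$ by exhaustive search. So assume that $\delta(\lambda)\ge8k^4$. If $m(\lambda)\ge8k^4$, apply Theorem~\ref{thm:clique}. Otherwise $\delta=b$ and $b(\lambda')<8k^4\le8|G|^4$. Lemma~\ref{lem:per} then lets us evaluate the permanents in Valiant's reduction for $\kappa(G)$.
\end{proof}

The reductions in part (c) use no interpolation, so they also give hardness in Valiant's algebraic model.

\begin{corollary}\label{cor:vnp}
Let $\eta>0$. If $m(\lambda^{(N)})=\Omega(N^\eta)$, then the family $\imm_{\lambda^{(N)}}$ is VNP-hard under p-projections over every field. In characteristic other than two, $b(\lambda^{(N)})=\Omega(N^\eta)$ suffices.
\end{corollary}
\begin{proof}
The Hamiltonian cycle polynomial $\mathrm{HC}_r$ is VNP-complete over every field, and so is the permanent in characteristic other than two~\cite{Val79b}. Take a 3-CNF formula $\varphi$ of size $\poly(r)$ with a variable $x_e$ for each arc $e$ of the complete digraph on $r$ vertices. Use auxiliary variables so that its satisfying assignments correspond bijectively to the Hamiltonian cycles. Let $N$ be a sufficiently large polynomial in $r$.

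If Theorem~\ref{thm:main} applies to $\varphi$ and $\lambda^{(N)}$, give the first arc of the control path of the literal $x_e$ the weight $y_e$. Give the arc $c_v\to w_{0,1}$, which lies in every cover, the weight $\epsilon$. The immanant is then $\mathrm{HC}_r(y)$.

Otherwise we are under the second hypothesis, and $b((\lambda^{(N)})')\le\poly(r)$. Write $\mathrm{HC}_r$ as a projection of a permanent and apply Lemma~\ref{lem:per}, placing the sign $\epsilon$ on an arc of the last isolated cycle.
\end{proof}

\section{Discussion}\label{sec:disc}

Lemma~\ref{lem:register} does not depend on the weights being a character. It gives hardness for any class function that distinguishes two cycle types $(\ell(\alpha),\mu)$ and $(\ell(\beta),\mu)$, where $\alpha$ and $\beta$ have the same sign and the $\ell_r$ are polynomially large. A classification of all class functions would also have to handle those that depend only on short cycles, and we leave it open.

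Our results locate the boundary of polynomial time, but not the exact exponent. The algorithms of Section~\ref{sec:upper} sum over about $n^{\delta(\lambda)}$ subsets, whereas Theorem~\ref{thm:clique} encodes cliques of size only about $m(\lambda)^{1/4}$. Can this gap be closed under the exponential time hypothesis?

Finally, planarity here refers to the bipartite graph, as in Curticapean's question. One can instead require the digraph to be planar, as Mertens and Moore~\cite{MM13} do for the fermionant. The digraphs we construct need not be planar, and we do not settle that version.

\end{document}
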